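\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{All moments of quadratic class numbers, to within the size of one term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Florea went beyond square-root cancellation in the mean value of $L(1/2,\chi_D)$ over the hyperelliptic ensemble and found an extra term of size $|D|^{1/3}\log|D|$. We show that at $s=1$ every positive integer moment has infinitely many terms of this kind, with exponents $\frac12,\frac16,\frac1{10},\dots$. Together with the main term they determine the moment up to $O(|D|^{\epsilon})$, for every odd $q$. This follows from a formula for arbitrary products of complex powers of $L$--values to the right of the critical line. On the Riemann hypothesis for quadratic Dirichlet $L$--functions, we reach the same precision for all smoothed moments of $r_3(n)$ and of class numbers of imaginary quadratic fields.
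\end{abstract}

\section{Introduction}

Let $q$ be a fixed odd prime power, and let $\HH_n$ be the set of monic, square-free polynomials of degree $n$ in $\mathbb F_q[x]$. This paper is about the moments
\begin{equation}
\sum_{D\in\HH_n}L(1,\chi_D)^k \label{study}
\end{equation}
as $n\to\infty$. When $n=2g+1$, the class number of the curve $y^2=D(x)$ is $q^gL(1,\chi_D)$. The sum has about $q^n$ terms, each of size $q^{o(n)}$, so a random model would leave an error of about $q^{n/2}$. We evaluate it with an error $O(q^{\epsilon n})$. Put
$$C(k)=\Big(1-\frac1q\Big)\prod_P\left(\frac1{|P|+1}+\frac{|P|}{|P|+1}\cdot\frac{(1-|P|^{-1})^{-k}+(1+|P|^{-1})^{-k}}2\right).$$

\begin{theorem}\label{classno}
Let $q$ be odd, $k$ a nonzero integer and $\epsilon>0$.
\begin{enumerate}
\item If $k>0$, then for every $J\ge0$,
$$\sum_{D\in\HH_n}L(1,\chi_D)^k=C(k)q^n+\sum_{j=0}^Jq^{\frac n{4j+2}}\sum_{\xi^{4j+2}=1}\xi^nR_{j,\xi}(n)+O\big(q^{\frac n{4J+6}+\epsilon n}\big).$$
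The $R_{j,\xi}$ are polynomials of degree at most $k-1$, given by \eqref{residue}, and every $R_{j,1}$ has degree exactly $k-1$. The power series with coefficients \eqref{study} is meromorphic in the unit disc and has the unit circle as a natural boundary.
\item If $k<0$, then
$$\sum_{D\in\HH_n}L(1,\chi_D)^k=C(k)q^n+O(q^{\epsilon n}).$$
\end{enumerate}
\end{theorem}

All these terms come from one Euler product, in a more general setting. Fix $\frac12<\sigma\le1$ and complex numbers $s_1,\dots,s_\nu,z_1,\dots,z_\nu$ with $\re s_i\ge\sigma$. Let $\Lambda_P(x)=\prod_i(1-x|P|^{-s_i})^{-z_i}$ and
$$\alpha_P=\frac{\Lambda_P(1)+\Lambda_P(-1)}2-1,\qquad \beta_P=\frac{\Lambda_P(1)-\Lambda_P(-1)}2.$$
Writing $Y=y^{\deg P}$, define
\begin{equation}
A(y)=\prod_PA_P(y),\qquad A_P(y)=1+\frac{(1-|P|^{-1})\alpha_P+|P|^{1/2}(Y-|P|^{-2}Y^{-1})\beta_P}{1-Y^2}. \label{defA}
\end{equation}
The product converges absolutely for $q^{-1/2-\sigma}<|y|<q^{\sigma-3/2}$. Finally, let
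\begin{equation}
G(y)=c_+(y)A(y)+c_-(y)A(-y),\qquad c_\pm(y)=\frac12\left(\frac{qy(1-y)}{1-qy}\mp\sqrt q\,y\right). \label{defG}
\end{equation}

\begin{theorem}\label{general}
For odd $q$ and $q^{-1/2-\sigma}<r<q^{-1}$,
$$\sum_{D\in\HH_n}\prod_{i=1}^\nu L(s_i,\chi_D)^{z_i}=\frac1{2\pi i}\oint_{|y|=r}G(y)\frac{dy}{y^{n+1}}+O\big(q^{(2-2\sigma+\epsilon)n}\big).$$
\end{theorem}

The exponent does not depend on $q$, on $\nu$ or on the $z_i$. It is below $\frac12$ as soon as $\sigma>\frac34$.

The argument also works over $\mathbb Q$. Let $r_3(n)$ be the number of representations of $n$ as a sum of three squares. By RH we mean the Riemann hypothesis for $\zeta(s)$ and all quadratic Dirichlet $L$--functions. A proof has recently been announced (see the accounts \cite{rh,liu}). We have not checked it, and we keep it as a hypothesis.

\begin{theorem}\label{rational}
Assume RH. Let $k\ge1$ be an integer and $W\in C_c^\infty(0,\infty)$.
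\begin{enumerate}
\item There are a constant $c$ and a polynomial $R$ of degree at most $k-1$ such that
$$\sum_{n\ge1}\Big(\frac{r_3(n)}{\sqrt n}\Big)^kW\Big(\frac nX\Big)=cX+X^{1/2}R(\log X)+O(X^\epsilon).$$
\item Let $d$ run over negative fundamental discriminants. The series $\Phi(w)=\sum_dL(1,\chi_d)^k|d|^{-w}$ is meromorphic for $\re w>0$, and for every $J\ge0$,
\begin{align*}
\sum_dL(1,\chi_d)^kW\Big(\frac{|d|}X\Big)={}&c'X+\sum_{j=0}^JX^{\frac1{4j+2}}R_j(\log X)\\
&+\sum_\rho\Res_{w=\rho/2}\Phi(w)\widetilde W(w)X^w+O\big(X^{\frac1{4J+6}+\epsilon}\big).
\end{align*}
Here the $R_j$ are polynomials of degree at most $k-1$, and $\widetilde W$ is the Mellin transform of $W$. The last sum runs over the nontrivial zeros of $\zeta$ and is taken along a suitable sequence of heights.
\end{enumerate}
\end{theorem}

Averages of class numbers go back to Gauss. For binary quadratic forms, the mean value was established by Siegel, and its secondary term by Shintani \cite{shintani}. Higher moments were treated by Stepanov, Barban, Wolke \cite{wolke} and Jutila \cite{jutila}; see \cite{fano} for history and recent work. Granville and Soundararajan \cite{gs} treated complex moments. Over function fields, the mean value is due to Hoffstein and Rosen \cite{hr} and Andrade \cite{andrade}, and complex moments to Lumley \cite{lumley}. For general $k$, these works give one main term and do not pass the square-root barrier.

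At the central point, Florea \cite{florea} sharpened the mean value of Andrade and Keating \cite{ak}, obtaining the error term $|D|^{1/4+\epsilon}$ and a new term with exponent $\frac13$. Jung \cite{jung} showed that this term depends on the genus modulo $3$. When all the $s_i$ equal $\sigma$, the function $G$ produces the exponents $(\frac32-\sigma)/(2j+1)$. Florea's exponent is the value at $j=1$, $\sigma=\frac12$, so Theorem \ref{classno} places it in an infinite sequence.

To the right of the critical line, the closest results are those of Bui, Florea and Keating \cite{bfk} on ratios with up to three factors in the numerator and denominator, of \v Cech \cite{cech} on one factor over one, and of Conrey and Rodgers \cite{cr} on long Dirichlet polynomials under the Lindel\"of hypothesis.

We do not reach the central point. At $\sigma=\frac12$ the error in Theorem \ref{general} would exceed the main term. The conjecture for the $k$th central moment is known when $q$ is large in terms of $k$ \cite{bdpw,mpprw}, and we prove nothing new about it.

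\section{Preliminaries and background}

We write $\MM$ for the monic polynomials and $\MM_m$ for those of degree $m$, and we put $\HH_0=\{1\}$. The degree of $f$ is $d(f)$, its norm is $|f|=q^{d(f)}$, and $\omega(f)$ is the number of its distinct prime factors. The letter $P$ is reserved for monic irreducibles. Implied constants may depend on $q$, the $s_i$, the $z_i$ and on small parameters such as $\epsilon$ and $\delta$.

\subsection{Basic facts about quadratic $L$--functions}

A reference for this subsection is \cite{rosen}. Let $\chi_h(f)=(\frac hf)$ be the Jacobi symbol and $\LL(u,\chi_h)=\sum_{f\in\MM}\chi_h(f)u^{d(f)}$, so that $L(s,\chi_h)=\LL(q^{-s},\chi_h)$.

Let $D$ be square-free and nonconstant, and let $\mathcal P_D(u)$ be the numerator of the zeta function of the curve $y^2=D(x)$, of genus $g$. Then $\mathcal P_D(u)=(qu^2)^g\mathcal P_D(1/(qu))$, and by Weil's theorem its zeros lie on $|u|=q^{-1/2}$. We have $\LL(u,\chi_D)=\mathcal P_D(u)$ if $d(D)$ is odd, and $\LL(u,\chi_D)=(1-u)\mathcal P_D(u)$ if $D$ is monic of even degree. Consequently, for $b,h\in\MM$ with $h$ not a square,
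\begin{equation}
\sum_{d(P)=m,\ P\nmid b}\chi_h(P)\ll\min\big(q^m,\ d(bh)q^{m/2}\big). \label{weil}
\end{equation}

Complex powers of $\LL(u,\chi_D)$ are defined in $|u|<q^{-1/2}$ by the branch equal to $1$ at $u=0$. Let $\tau$ be the multiplicative function with $\sum_j\tau(P^j)x^j=\Lambda_P(x)$. Then $|\tau(f)|\le d_K(f)|f|^{-\sigma}$, where $d_K$ is a fixed divisor function, and $\tau(P)$ depends only on $d(P)$. For $D\in\HH_n$ with $n\ge1$,
\begin{equation}
\Lambda(D):=\prod_iL(s_i,\chi_D)^{z_i}=\sum_{m\ge0}\sum_{f\in\MM_m}\tau(f)\chi_D(f), \label{expand}
\end{equation}
because $\prod_i\LL(tq^{-s_i},\chi_D)^{z_i}$ is holomorphic for $|t|<q^{\sigma-1/2}$.

\subsection{Functional equation and preliminary lemma}

For $f\in\MM$, let
$$L_f(y)=\sum_{h\in\MM}\chi_h(f)y^{d(h)},\qquad \pi_f(v)=\prod_{P|f}(1-v^{d(P)})^{-1}.$$
Put $\gamma_m(y)=(\sqrt q\,y)^{-1}$ for odd $m$, and $\gamma_m(y)=\dfrac{1-y}{y(qy-1)}$ for even $m$.

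\begin{lemma}\label{fe}
If $a\in\HH_m$ with $m\ge0$, then $L_a(y)=\gamma_m(y)(\sqrt q\,y)^mL_a(1/(qy))$.
\end{lemma}

\begin{proof}
For $a=1$ this is checked from $L_1(y)=(1-qy)^{-1}$. Otherwise quadratic reciprocity gives $L_a(y)=\LL(y,\chi_{(-1)^ma})$, and we apply the functional equation of $\mathcal P_{(-1)^ma}$.
\end{proof}

\begin{lemma}\label{lindelof}
Fix $v_0<1$. Uniformly for $|v|\le v_0$, $m\ge0$, and $b,h\in\MM$ with $h$ not a square,
$$\sum_{a\in\HH_m}\tau(ab^2)\pi_{ab^2}(v)\chi_h(a)\ll q^{m(1/2-\sigma+\epsilon)}|b|^{-2\sigma+\epsilon}|h|^\epsilon.$$
\end{lemma}

\begin{proof}
We may assume $\epsilon<\frac12$. The sum is the coefficient of $t^m$ in
$$\prod_{P^j\|b}\frac{\tau(P^{2j})+\tau(P^{2j+1})\chi_h(P)t^{d(P)}}{1-v^{d(P)}}\prod_{P\nmid b}(1+x_P),\qquad x_P=\frac{\tau(P)\chi_h(P)t^{d(P)}}{1-v^{d(P)}}.$$
Let $|t|\le q^{\sigma-1/2-\epsilon}$. By the divisor bound, the first product is $O(|b|^{-2\sigma+\epsilon})$. Since $x_P\ll|P|^{-1/2-\epsilon}$, we have $\sum_P|x_P|^2\ll1$. Apart from $\chi_h(P)$, every factor of $x_P$ depends only on $d(P)$. So \eqref{weil} gives
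$$\sum_{i\ge1}\Big|\sum_{d(P)=i,\ P\nmid b}x_P\Big|\ll\sum_{i\ge1}\min\big(q^{i(1/2-\epsilon)},\ d(bh)q^{-i\epsilon}\big)\ll d(bh)^{1-2\epsilon}.$$
Hence the second product, grouped by degree, converges uniformly in $t$. As $|1+x|\le\exp(\re x+|x|^2/2)$, it is bounded by $\exp(O(d(bh)^{1-2\epsilon}))\ll|bh|^\epsilon$. Cauchy's inequality completes the proof.
\end{proof}

\subsection{Outline of the proof}

We insert \eqref{expand} into the generating series of the moments and treat the polynomials $f$ of each degree separately. The sum over $D$ becomes $L_f(y)$ times a sieve factor. Now $L_f(y)$ has one expansion for $|y|<1/q$ and, by Lemma \ref{fe}, a dual expansion for $|y|>1$. We remove the square terms from both (section \ref{setup}). The dual squares sum to $G$ (section \ref{square}). Lemma \ref{lindelof} bounds what remains on two circles, and we interpolate between them (section \ref{nonsquare}).

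The sieve factor $\pi_f(y^2)$ has poles on $|y|=1$, between our two circles. We therefore replace it by $\pi_f(v)$ with $v$ an independent variable, and put $v=y^2$ only after interpolating. In this way the square-free condition costs nothing in the error term. Theorems \ref{classno} and \ref{general} are completed in section \ref{proofs}, and Theorem \ref{rational} is proved in section \ref{overQ}.

Extracting main terms from square values of a dual variable is an idea of Soundararajan \cite{sound}, developed in \cite{young,florea,cr}. Combining the functional equation in the family variable with convexity is the method of Diaconu, Goldfeld and Hoffstein \cite{dgh}, used for ratios in \cite{cech}.

\section{Setup of the problem}\label{setup}

For $|y|<1/q$, let $F(y)=\sum_{n\ge1}y^n\sum_{D\in\HH_n}\Lambda(D)$. The squares $h$ contribute
$$L_f^\square(y)=\frac{1}{(1-qy^2)\pi_f(y^2)}$$
to $L_f(y)$. Comparing Euler products, we find
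$$\sum_{n\ge1}y^n\sum_{D\in\HH_n}\chi_D(f)=(1-qy^2)\pi_f(y^2)L_f(y)-1=(1-qy^2)\pi_f(y^2)\big(L_f(y)-L_f^\square(y)\big).$$
From now on we write $f=ab^2$ with $a$ square-free. Then $\chi_h(f)=\chi_h(a)$ if $(h,b)=1$, and $\chi_h(f)=0$ otherwise. Summing Lemma \ref{lindelof} over $b$ gives, for non-square $h$,
\begin{equation}
\sum_{f\in\MM_m}\tau(f)\pi_f(v)\chi_h(f)\ll q^{m(1/2-\sigma+\epsilon)}|h|^\epsilon. \label{allf}
\end{equation}
The case $v=0$ allows us to interchange the sums over $D$ and $m$. Thus, for $|y|<1/q$,
\begin{equation}
F(y)=(1-qy^2)\sum_{m\ge0}\sum_{f\in\MM_m}\tau(f)\pi_f(y^2)\big(L_f(y)-L_f^\square(y)\big). \label{F}
\end{equation}

M\"obius inversion gives $L_f(y)=L_a(y)\sum_{e|b}\mu(e)\chi_e(a)y^{d(e)}$. So for $|y|>1$, Lemma \ref{fe} yields the dual expansion
\begin{equation}
L_f(y)=\gamma_{d(a)}(y)(\sqrt q\,y)^{d(a)}\sum_{e|b}\mu(e)y^{d(e)}\sum_{V\in\MM}\frac{\chi_{Ve}(a)}{(qy)^{d(V)}}. \label{dual}
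\end{equation}
Let $L_f^*(y)$ be the part of \eqref{dual} in which $Ve$ is a square.

\section{Contribution from $Ve$ square}\label{square}

Since $e$ is square-free, $Ve$ is a square exactly when $V=el^2$. In that case $\chi_{Ve}(a)$ is the indicator of $(el,a)=1$. Summing over $e$ and $l$, we get
\begin{equation}
L_f^*(y)=\frac{\gamma_{d(a)}(y)(\sqrt q\,y)^{d(a)}}{1-(qy^2)^{-1}}\prod_{P|b,\ P\nmid a}\Big(1-\frac1{|P|}\Big)\prod_{P|a}\big(1-(qy)^{-2d(P)}\big). \label{star}
\end{equation}
We use this rational function as the definition of $L_f^*(y)$ for all $y$.

\begin{lemma}\label{mainlemma}
\begin{enumerate}
\item For $q^{-1/2-\sigma}<|y|<q^{-1}$,
$$(1-qy^2)\sum_{f\in\MM}\tau(f)\pi_f(y^2)L_f^*(y)=G(y).$$
\item For every $f$, the function $(1-qy^2)(L_f-L_f^\square-L_f^*)(y)$ is holomorphic for $y\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1-qy^2)/(1-(qy^2)^{-1})=-qy^2$. So the term indexed by $f$ is $-qy^2\gamma_{d(a)}(y)$ times a multiplicative function of $f$. In the Euler factor of this function, the positive even powers of $P$ give the term with $\alpha_P$ in \eqref{defA}, and the odd powers give the term with $\beta_P$. Its sum is therefore $A(y)$, with absolute convergence.

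Replacing $y$ by $-y$ multiplies the multiplicative function by $(-1)^{d(a)}$. Also $-qy^2\gamma_m(y)$ equals $qy(1-y)/(1-qy)$ for even $m$, and $-\sqrt q\,y$ for odd $m$. Separating the two parities gives \eqref{defG}.

For the second part, $1-qy^2$ cancels the simple poles at $\pm q^{-1/2}$, so only $y=1/q$ needs attention. If $a\ne1$, then $L_f$ is a polynomial, and the last product in \eqref{star} cancels any pole of $\gamma_{d(a)}$. If $a=1$, then $(1-qy)L_f(y)$ and $(1-qy)L_f^*(y)$ both tend to $\prod_{P|b}(1-|P|^{-1})$.
\end{proof}

\section{Error from the non-square terms}\label{nonsquare}

Define
$$E_m(y,v)=(1-qy^2)\sum_{f\in\MM_m}\tau(f)\pi_f(v)\big(L_f-L_f^\square-L_f^*\big)(y).$$
By Lemma \ref{mainlemma}, this is holomorphic for $y\ne0$ and $|v|<1$.

\begin{proposition}\label{key}
Fix $v_0<1$ and a small $\delta>0$. If $|v|\le v_0$ and $|y|=q^{-\theta}$ with $-\delta\le\theta\le1+\delta$, then
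$$E_m(y,v)\ll q^{m(1-\sigma-\theta/2+4\delta)}.$$
\end{proposition}

\begin{proof}
Fix $v$. The exponent is linear in $\theta$, so by Hadamard's three circles theorem it suffices to treat the two extreme values of $\theta$. We take $\epsilon=\delta/2$.

Suppose $|y|=q^{-1-\delta}$. Then $L_f-L_f^\square=\sum_{h\ne\square}\chi_h(f)y^{d(h)}$, and by \eqref{allf} this part contributes
$$\ll q^{m(1/2-\sigma+\epsilon)}\sum_{h\in\MM}|h|^{-1-\delta+\epsilon}\ll q^{m(1/2-\sigma+\epsilon)}.$$
From \eqref{star}, $L_f^*(y)\ll2^{\omega(a)}|a|^{-1/2+\delta}$. So $L_f^*$ contributes
$$\ll q^{m(\epsilon-\sigma)}\sum_{d(b)\le m/2}q^{(m-2d(b))(1/2+\delta+\epsilon)}\ll q^{m(1/2-\sigma+2\delta)}.$$
Both bounds are admissible for $\theta=1+\delta$.

Suppose $|y|=q^\delta$. Then $L_f-L_f^*$ is the part of \eqref{dual} in which $Ve$ is not a square. For fixed $b$ the degree $d(a)=m-2d(b)$ is fixed, and we apply Lemma \ref{lindelof} to the sum over $a$, with $h=Ve$. The contribution is
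\begin{align*}
&\ll\sum_{d(b)\le m/2}q^{(m-2d(b))(1-\sigma+\delta+\epsilon)}|b|^{-2\sigma+\epsilon}\sum_{e|b}|e|^{\delta+\epsilon}\sum_{V\in\MM}|V|^{-1-\delta+\epsilon}\\
&\ll q^{m(1-\sigma+2\delta)}\sum_{b\in\MM}|b|^{-2}\ll q^{m(1-\sigma+2\delta)}.
\end{align*}
Finally, $L_f^\square(y)\ll2^{\omega(f)}|f|^{2\delta}$, so $L_f^\square$ contributes $O(q^{m(1-\sigma+3\delta)})$. Both bounds are admissible for $\theta=-\delta$.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{classno}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{general}]
Choose $\delta>0$ so small that $2-2\sigma+9\delta<1$, and write $|y|=q^{-\theta}$. By \eqref{F} and Lemma \ref{mainlemma}, for $1<\theta<1+\delta$ we have
\begin{equation}
F(y)-G(y)=\sum_{m\ge0}E_m(y,y^2). \label{difference}
\end{equation}
Apply Proposition \ref{key} with $v_0=q^{-16\delta}$. It shows that the right-hand side converges locally uniformly, and so is holomorphic, for $2-2\sigma+8\delta<\theta<1+\delta$. Integrating over the circle $\theta=2-2\sigma+9\delta$, we see that its $n$th Laurent coefficient is $O(q^{(2-2\sigma+9\delta)n})$. Since $\delta$ can be taken arbitrarily small, the theorem follows.
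\end{proof}

For the rest of this section, $\nu=1$, $s_1=\sigma=1$ and $z_1=z$. By \eqref{difference}, $F-G$ is then holomorphic for $q^{-1}\le|y|<1$.

\begin{lemma}\label{continue}
For every $J\ge0$,
$$A(y)=B_J(y)\prod_{j=0}^J\big(1-\sqrt q\,y^{2j+1}\big)^{-z},$$
where the product
$$B_J(y)=\prod_P\Big(A_P(y)\prod_{j=0}^J\big(1-|P|^{-1/2}Y^{2j+1}\big)^z\Big)$$
converges absolutely and locally uniformly for $q^{-5/4}<|y|<q^{-1/(4J+6)}$.
\end{lemma}

\begin{proof}
Here $\alpha_P\ll|P|^{-2}$ and $\beta_P=z|P|^{-1}+O(|P|^{-3})$. So in the stated annulus
$$A_P(y)=1+z|P|^{-1/2}(Y+Y^3+Y^5+\cdots)+O(|P|^{-5/4}).$$
With $|y|=q^{-\theta}$, the factor of $B_J$ at $P$ is therefore
$$1+O\big(|P|^{-1/2-(2J+3)\theta}+|P|^{-1-2\theta}+|P|^{-5/4}\big).$$
This gives the convergence. The identity follows from $\prod_P(1-t^{d(P)})=1-qt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classno}]
Take $z=k$. By Lemma \ref{continue}, $G$ is meromorphic for $q^{-5/4}<|y|<1$. Hence $F$ is meromorphic in the unit disc. We enlarge the contour in Theorem \ref{general} to $|y|=q^{-1/(4J+6)-\epsilon}$, with $\epsilon$ small. The new integral is $O(q^{n/(4J+6)+\epsilon n})$.

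At $y=\pm1/q$ the coefficient of $\beta_P$ in \eqref{defA} vanishes, so $A_P(\pm1/q)=1+|P|\alpha_P/(|P|+1)$. The simple pole of $G$ at $1/q$ thus contributes $C(k)q^n$. If $k<0$ there are no other poles, and taking $J$ large proves the second part.

If $k>0$, the other poles lie among the points $\xi^{-1}q^{-1/(4j+2)}$ with $\xi^{4j+2}=1$, and they have order at most $k$. This gives the expansion, with
\begin{equation}
q^{\frac n{4j+2}}\xi^nR_{j,\xi}(n)=-\Res_{y=\xi^{-1}q^{-1/(4j+2)}}\frac{G(y)}{y^{n+1}}. \label{residue}
\end{equation}

It remains to show that enough of these poles are present. Let $\ell=2j+1$, and suppose $y_0^\ell=q^{-1/2}$. Then $A(-y)$ is holomorphic at $y_0$. By Lemma \ref{continue}, the pole of $G$ at $y_0$ has order exactly $k$ provided that $c_+(y_0)$ and all the $A_P(y_0)$ are nonzero.

Since $k>0$, both $\alpha_P$ and $\beta_P$ are positive. Hence
\begin{equation}
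A_P(y)>0\quad\text{whenever $Y$ is real and }|P|^{-1}<Y<1. \label{positive}
\end{equation}
Also $c_+(y)<0$ for $1/q<y<1$. So the pole at $y_0=q^{-1/(2\ell)}$ has order $k$, and $R_{j,1}$ has degree $k-1$.

Now let $\ell>12$ be a prime such that $q$ is not an $\ell$th power, and let $y_0$ be any of the $\ell$ solutions of $y_0^\ell=q^{-1/2}$. If $\ell\mid d(P)$, then \eqref{positive} applies. Suppose that $\ell\nmid d(P)$ and $A_P(y_0)=0$. Then $Y=y_0^{d(P)}$ is a root of a cubic with coefficients in the real field $\mathbb Q(\sqrt q)$, and so is $\overline Y$. It follows that $Y\overline Y=q^{-d(P)/\ell}$ has degree at most $12$ over $\mathbb Q$. But its degree is $\ell$, a contradiction.

The function $c_+$ has only finitely many zeros. So for all large primes $\ell$, each solution of $y^\ell=q^{-1/2}$ is a pole of $G$, and hence of $F$. These points accumulate at every point of the unit circle.
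\end{proof}

\begin{remark}
For non-integral $z$ the poles become branch points. Since $c_+(q^{-1/2})=c_-(-q^{-1/2})=-1$, Darboux's method applied at $\pm q^{-1/2}$ gives
$$\sum_{D\in\HH_n}L(1,\chi_D)^z=C(z)q^n-\big(1+(-1)^n\big)\frac{B_0(q^{-1/2})}{\Gamma(z)}q^{n/2}n^{z-1}+O\big(q^{n/2}n^{\re z-2}\big).$$
\end{remark}

\section{The rational case}\label{overQ}

In this section we assume RH and prove Theorem \ref{rational}. The letters $a,e,h,m$ now denote integers, and $p$ denotes a prime.

\subsection{Setup}

Let $t\in\{1,2\}$. Write an odd $m\ge1$ as $m_0l^2$ with $m_0$ square-free, and let $j_p$ be the exponent of $p$ in $l$. Define
$$\LL_t(m)=\prod_{p>2}g_{p,j_p}\left(\Big(\frac{-tm_0}p\Big)\right),\qquad g_{p,j}(x)=\frac{1+(1-x)(p^{-1}+\dots+p^{-j})}{1-x/p}.$$
Gauss's three squares theorem and the class number formula give
$$\frac{r_3(tm)}{\sqrt{tm}}=\frac{\LL_t(m)}\pi\cdot
\begin{cases}24&\text{if }tm\equiv1,2\pmod4,\\16&\text{if }tm\equiv3\pmod8,\\0&\text{if }tm\equiv7\pmod8,\end{cases}$$
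and $r_3(4n)=r_3(n)$. A negative fundamental discriminant $d$ is $-m$ or $-4m$ (take $t=1$) or $-8m$ (take $t=2$), with $m$ odd and square-free. In each case $L(1,\chi_d)=(1-\chi_d(2)/2)^{-1}\LL_t(m)$.

All the conditions and factors at $2$ depend only on $m$ modulo $8$. So it is enough to study
$$Z(w)=\sum_m\frac{\psi(m)\LL_t(m)^k}{m^w},$$
where $\psi$ is a primitive character of conductor $Q\in\{1,4,8\}$. In \emph{Case I}, $m$ runs over all odd positive integers, and we put $Z^\flat=Z$. In \emph{Case II}, $m$ is also square-free, and we put $Z^\flat(w)=(1-4^{-w})\zeta(2w)Z(w)$.

For odd $p$ let $Y=p^{-w}$. In Case I, put $G_p(x)=\sum_{j\ge0}Y^{2j}g_{p,j}(x)^k$ and $u_p=1$. In Case II, put $G_p(x)=g_{p,0}(x)^k$ and $u_p=(1-Y^2)^{-1}$. Let $G_p^\pm=\frac12(G_p(1)\pm G_p(-1))$, and define
$$\lambda_p=u_p\big(G_p^+-Y^2G_p(0)\big),\qquad\kappa_p=\psi(p)u_pY\big(G_p(0)-G_p^+\big),\qquad\beta_p=u_pG_p^-.$$
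At $p=2$, put $\lambda_2=1$, $\kappa_2=-\psi(2)2^{-w}$ and $\beta_2=0$.

For $x\in\{0,\pm1\}$ we have $g_{p,0}(x)^k=1+kx/p+O(p^{-2})$, and $g_{p,j}(x)^k=1+k/p+O(p^{-2})$ uniformly for $j\ge1$. Fix $0<\delta<\frac14$. It follows that, for $\re w\ge\delta$ and odd $p$,
\begin{equation}
\lambda_p=1+O(p^{-1-\delta}),\qquad\kappa_p\ll p^{-2},\qquad p\beta_p=ku_p+O(p^{-1}). \label{local}
\end{equation}

For coprime square-free $a,e\ge1$, let
$$c(a,e;w)=\prod_{p|a}\beta_p\prod_{p|e}\kappa_p\prod_{p\nmid ae}\lambda_p.$$
All sums below run over such pairs with $a$ odd. By \eqref{local}, $c(a,e;w)\ll a^{-1+\epsilon}e^{-2+\epsilon}$. We write $\psi_a=(\frac\cdot a)$, and $a\sim N$ means $N\le a<2N$.

\begin{lemma}\label{lindelofQ}
Let $h$ be a non-square integer, $I\subset[N,2N)$ an interval, and $\re w\ge\delta$. Then
$$\sum_{a\in I}c(a,e;w)\Big(\frac ha\Big)\ll e^{-2}N^{-1/2}\big(Ne|h|(1+|w|)\big)^\epsilon.$$
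\end{lemma}

\begin{proof}
Let $\chi=(\frac{4h}\cdot)$, which is non-principal. We have
$$\sum_ac(a,e;w)\chi(a)a^{1-s}=\prod_{p|e}\kappa_p\prod_{p\nmid e}\big(\lambda_p+p\beta_p\chi(p)p^{-s}\big).$$
Take $J=0$ in Case I and $J>1/\delta$ in Case II. By \eqref{local}, this series equals $\prod_{j=0}^JL(s+2jw,\chi)^k$ times a function which is holomorphic and $O(e^{-2+\epsilon})$ for $\re s\ge\frac12+\epsilon$. RH implies the Lindel\"of bound for each $L$--factor in that half-plane \cite[Section 5.7]{ik}. The lemma now follows from Perron's formula.
\end{proof}

\begin{lemma}\label{rearrange}
For $\re w>1$, with $N$ running over the powers of $2$,
$$Z^\flat(w)=\sum_e\sum_N\sum_{a\sim N}c(a,e;w)\Big(\frac{-te}a\Big)L(w,\psi\psi_a).$$
\end{lemma}

\begin{proof}
Summing over $l$ shows that $Z(w)$ is the value at $s=0$ of
\begin{equation}
\sum_{m_0}\psi(m_0)\prod_{p|m_0}YG_p(0)\prod_{p\nmid2m_0}\left(G_p^++\Big(\frac{-tm_0}p\Big)G_p^-p^{-s}\right). \label{regular}
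\end{equation}
The last product is $L(1+s,(\frac{-4tm_0}\cdot))^k$ times an absolutely convergent product, and it is $O(m_0^\epsilon)$. So \eqref{regular} is continuous for $0\le s\le1$.

For $s>0$ we may expand the last product and interchange the sums. We obtain
$$\sum_a\Big(\frac{-t}a\Big)a^{-s}\prod_{p|a}G_p^-\prod_{p\nmid2a}\big(G_p^++\psi\psi_a(p)YG_p(0)\big).$$
For $p\nmid2a$,
$$u_p\big(G_p^++\psi\psi_a(p)YG_p(0)\big)\big(1-\psi\psi_a(p)Y\big)=\lambda_p+\kappa_p\psi_a(p).$$
Also $\lambda_2+\kappa_2\psi_a(2)$ removes the Euler factor of $L(w,\psi\psi_a)$ at $2$. Multiplying by $\prod_{p>2}u_p$, we get the required identity with an extra weight $a^{-s}$.

Finally, expand $L(w,\psi\psi_a)$ as a Dirichlet series. Lemma \ref{lindelofQ} and partial summation show that the sum over $e$ and $N$ converges uniformly for $0\le s\le1$. So we can let $s\to0$.
\end{proof}

\subsection{Contribution from the dual squares}

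The character $\psi\psi_a$ is real and primitive, of conductor $Qa$. With
$$\gamma_\pm(w)=(2\pi)^{w-1}\Gamma(1-w)\Big(\sin\frac{\pi w}2\pm\cos\frac{\pi w}2\Big),$$
its functional equation gives, for $\re w<0$,
\begin{multline}
\Big(\frac{-te}a\Big)L(w,\psi\psi_a)\\
=(Qa)^{1/2-w}\sum_{V\ge1}\frac{\psi(V)}{V^{1-w}}\left(\gamma_+(w)\Big(\frac{-teV}a\Big)+\psi(-1)\gamma_-(w)\Big(\frac{teV}a\Big)\right). \label{dualQ}
\end{multline}
Let $e^*$ be the square-free part of $te$. In the $\gamma_-$ part, the terms with $teV$ a square sum to
$$M(a,e;w)=\psi(-e^*)(e^*)^{w-1}\gamma_-(w)(Qa)^{1/2-w}\zeta(2-2w)\prod_{p|Qa}(1-p^{2w-2}).$$
Since $\gamma_-(\frac12)=0$, the function $(w-1)M(a,e;w)$ is holomorphic for $\re w<2$. For $\frac12<\re w\le\frac54$ and $w\neq1$, multiplicativity gives
$$\sum_{a,e}c(a,e;w)M(a,e;w)=H(w)\mathcal A(w),$$
where
$$\mathcal A(w)=\prod_{p>2}\big(\lambda_p+\psi(p)\kappa_pp^{w-1}+\beta_pp^{1/2-w}(1-p^{2w-2})\big),$$
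and $H(w)$ is $\gamma_-(w)\zeta(2-2w)$ times a polynomial in $2^w$ and $2^{-w}$.

By \eqref{local}, the factor of $\mathcal A$ at $p$ is $1+ku_pp^{-1/2-w}+O(p^{-1-\delta})$ in the strip $\delta\le\re w\le\frac54$. As in Lemma \ref{continue}, it follows that
\begin{equation}
\mathcal A(w)=\mathcal B(w)\prod_{j=0}^J\zeta\big(\tfrac12+(2j+1)w\big)^k, \label{continueQ}
\end{equation}
with $\mathcal B$ holomorphic and bounded in this strip. Here again $J=0$ in Case I and $J>1/\delta$ in Case II.

\subsection{Error from the non-square terms}

\begin{proposition}\label{keyQ}
Let $\eta=\delta/12$. The function $(w-1)\big(Z^\flat(w)-H(w)\mathcal A(w)\big)$ extends holomorphically to $\delta<\re w<1+\eta$, and has polynomial growth there.
\end{proposition}

\begin{proof}
As in section \ref{nonsquare}, we freeze the variable in the coefficients. For $\re v\ge\delta$, let
$$T_{N,e}(w,v)=(w-1)\sum_{a\sim N}c(a,e;v)\left(\Big(\frac{-te}a\Big)L(w,\psi\psi_a)-M(a,e;w)\right).$$
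This is holomorphic and of polynomial growth in $w$ on the strip $-\eta\le\re w\le1+\eta$. We claim that, for an absolute constant $B$,
\begin{equation}
T_{N,e}(w,v)\ll e^{-3/2}N^{-\frac12\re w+3\eta}(1+|v|)(1+|w|)^B. \label{claim}
\end{equation}

On the line $\re w=1+\eta$, we expand the $L$--function as a Dirichlet series. Every numerator of a Jacobi symbol is then negative, so Lemma \ref{lindelofQ} applies, and we take $\epsilon=\eta/2$. We bound the remaining part trivially, using
$$M(a,e;w)\ll2^{\omega(a)}a^{-1/2+\eta}e^\eta(1+|w|)^{O(1)}.$$
In both parts the power of $N$ is at most $-\frac12+2\eta$, so \eqref{claim} holds on this line.

On the line $\re w=-\eta$, we use \eqref{dualQ}. After $M$ is subtracted, every remaining numerator $\pm teV$ is a non-square. We remove $a^{1/2-w}$ by partial summation and apply Lemma \ref{lindelofQ}. The sum over $V$ converges, and the power of $N$ is at most $2\eta$. So \eqref{claim} holds on this line too.

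The Phragm\'en--Lindel\"of principle, applied to $(w+2)^{-B}N^{w/2}T_{N,e}(w,v)$, gives \eqref{claim} in the whole strip. Now put $v=w$. For $\re w\ge\delta$ the power of $N$ is at most $-\delta/4$. Hence $\sum_{N,e}T_{N,e}(w,w)$ converges locally uniformly and has polynomial growth. By Lemma \ref{rearrange}, it equals the function in the statement when $\re w>1$.
\end{proof}

\subsection{Proof of Theorem \ref{rational}}

Since $\delta$ is arbitrary, Proposition \ref{keyQ} and \eqref{continueQ} continue $Z^\flat$ meromorphically to $\re w>0$, with polynomial growth in closed vertical strips. It has at most a simple pole at $w=1$. Its other poles have order at most $k$. In Case I they can occur only at $w=\frac12$, and in Case II only at the points $1/(4j+2)$.

The series $\sum_n(r_3(n)/\sqrt n)^kn^{-w}$ is $(1-2^{-k-2w})^{-1}$ times a linear combination of the functions $t^{-w}Z(w)$ of Case I. We apply Mellin inversion and move the line of integration to $\re w=\epsilon$, using the rapid decay of $\widetilde W$. The residues at $1$ and $\frac12$ give the two main terms in the first part.

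In the same way, $\Phi(w)$ is a linear combination of the functions $2^{-iw}Z(w)$ of Case II, with $i\in\{0,2,3\}$. So $\zeta(2w)\Phi(w)$ has the analytic properties just listed for $Z^\flat$. We move the line to $\re w=1/(4J+6)+\epsilon<\frac14$. On this line, $1/\zeta(2w)$ is polynomially bounded, by RH and the functional equation. It is also polynomially bounded on horizontal segments at a suitable sequence of heights \cite[Theorem 9.7]{titchmarsh}. The residues at $1$, at $1/(4j+2)$ for $j\le J$, and at the points $\rho/2$ give the second part. \qed

\end{document}
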